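# Equations over Free Products of Monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free product of two equationally Noetherian monoids is equationally Noetherian, with or without coefficients, and that the same is true for free products of semigroups. The factors need not be cancellative or finitely generated, and their groups of units are arbitrary. The statement is a common generalization of Ehrenfeucht's conjecture on free monoids and of Sela's theorem on free products of groups. The proof combines these two results with a finiteness theorem for double cosets in limit groups over free products, and with a linear argument on word equations in infinitely many letters.

&nbsp;

A monoid is *equationally Noetherian* if every system of equations over it, in finitely many unknowns, is equivalent to a finite subsystem. Ehrenfeucht conjectured that free monoids have this property, and Albert and Lawrence [Al-La] and Guba [Gu] proved it. Harju, Karhumäki and Plandowski [HKP] studied the property for general semigroups, under the name *compactness*. They showed that it forces a f.g. semigroup to be Hopfian, and that it fails in the bicyclic monoid. Shevlyakov [Sh] determined the varieties of semigroups in which it always holds with coefficients.

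For groups, it was asked whether the property passes to free products ([Ca-Ka], and problem 7.8 in [DMR]). Sela proved that it does ([Se], theorem 9.1), and Groves and Hull extended this to relatively hyperbolic groups [Gr-Hu].

In this paper we answer the question for monoids and semigroups. We have found it posed in print only for groups, and we know of no earlier general result for monoids.

**Theorem 4.1.** *Let $A$ and $B$ be monoids. The free product $A*B$ is equationally Noetherian if and only if $A$ and $B$ are.*

**Theorem 5.1.** *The free product of two equationally Noetherian semigroups is equationally Noetherian.*

A f.g. free monoid is a free product of copies of $(\mathbb N,+)$, and the monoid free product of two groups is their usual free product. So theorem 4.1 contains the results of Albert–Lawrence, Guba and Sela. We use those results in its proof, and do not reprove them.

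Two difficulties are new in the setting of monoids. First, when the values of the unknowns are multiplied, their outer syllables merge. An infinite system therefore produces infinitely many new letters, and Ehrenfeucht's conjecture does not apply directly. Second, a non-invertible syllable may absorb a unit, and in this way an equation can conceal existential quantifiers. For example, adjoin zeros to two groups $G$ and $H$. For $u,v\in G*H$, the equation $0_G\,u\,0_H=0_G\,v\,0_H$ says that $u\in GvH$. Hence theorem 4.1 also has a consequence for groups.

**Theorem 5.2.** *Let $G$ and $H$ be equationally Noetherian groups. Every system of conditions $u_j(x)\in G\,v_j(x)\,H$, on a finite tuple $x$ from $G*H$, is equivalent to a finite subsystem.*

In section 1 we fix the notation and describe normal forms. In section 2 we deal with the absorbed units, and show that in the limit they lie in a f.g. group (theorem 2.5). Here we rely on the work of Jaligot and Sela on limit groups over free products [Ja-Se]. In section 3 we deal with the new letters, and show that all but finitely many of them can only be matched with each other. Section 4 contains the proof of theorem 4.1, and section 5 contains its consequences.

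## §1. Ultrapowers and Normal Forms

The Noetherian property can be understood in two senses, according to whether or not equations may contain coefficients. Our results hold in both. We fix one of the two senses throughout. In the coefficient-free sense, the only "coefficient" is the identity element.

The property passes to submonoids. For a group it does not matter whether it is regarded as a group or as a monoid, since inverses can be replaced by new unknowns. We need the following known results, in the coefficient-free sense only.

**Theorem 1.1.**

1. ([Al-La], [Gu]) *The free monoid over any alphabet is equationally Noetherian.*
2. ([Se], theorem 9.1) *The free product of two equationally Noetherian groups is equationally Noetherian.*

Part (1) is usually stated for a finite alphabet. The general case follows, since finitely many words always lie in a submonoid that embeds in $\{a,b\}^*$.

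Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. "Almost every $i$" refers to $\omega$. We write $N^\omega$ for the ultrapower of $N$, and regard $N$ as a subset of it. For $z\in N^\omega$ we write $(z_i)$ for a chosen representing sequence.

**Lemma 1.2.** *Let $N$ be an equationally Noetherian monoid. Let $P\le N^\omega$ be generated by a finite set $Z$ and a set of coefficients. For almost every $i$ there is a homomorphism $\pi_i:P\to N$ that fixes these coefficients and sends each $z\in Z$ to $z_i$. For each fixed $p\in P$, we have $\pi_i(p)=p_i$ for almost every $i$.*

*Proof.* Consider all the equations, with the given coefficients, that the tuple $Z$ satisfies in $N^\omega$. Over $N$ this system is equivalent to a finite subsystem. For almost every $i$ the tuple $(z_i)_{z\in Z}$ satisfies the subsystem, and hence the whole system. This defines $\pi_i$. The last statement follows by writing $p$ as a word in the generators. ∎

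**Lemma 1.3.** *In an equationally Noetherian monoid, $uv=1$ implies $vu=1$. Hence a product in which some factor is not a unit is not a unit.*

*Proof* (cf. [HKP]). The system $y^kx^kz=z$, $k\ge1$, is equivalent to its first $m$ equations, for some $m$. These are solved by $(x,y,z)=(u,v,v^mu^m)$. The next equation then gives $v^{m+1}u^{m+1}=v^mu^m$. Multiplying by $u^m$ on the left and by $v^m$ on the right gives $vu=1$. ∎

Each element of a free product $A*B$ of monoids has a unique *reduced form*. This is a product of non-identity *syllables*, taken alternately from $A$ and $B$. The letters $T,T'$ will always stand for $A$ or $B$.

We say that an element is *trim for* $(T,T')$ if:

- its reduced form does not begin with a syllable from $T$,
- its reduced form does not end with a syllable from $T'$, and
- it is not the identity, in case $T=T'$.

These conditions say that the element can be placed between a syllable from $T$ and a syllable from $T'$ with no merging.

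**Lemma 1.4.** *Let $G_A,G_B$ be groups, and let $c\in G_A*G_B$. Suppose that $T\neq T'$ or that $c\notin G_T$. Then $c=\alpha c^\circ\beta$, with $\alpha\in G_T$, $\beta\in G_{T'}$, and $c^\circ$ trim for $(T,T')$. Moreover, $\alpha c\beta=\alpha'c\beta'$, with $\alpha,\alpha'\in G_T$ and $\beta,\beta'\in G_{T'}$, implies $\alpha=\alpha'$ and $\beta=\beta'$. In particular the decomposition is unique.*

*Proof.* Remove the first syllable of $c$ if it lies in $G_T$, and then the last one if it lies in $G_{T'}$. The result $c^\circ$ is trim. The reduced form of $\alpha c^\circ\beta$ determines $\alpha$, $c^\circ$ and $\beta$, which gives the other statements. ∎

Now let $A$ and $B$ be equationally Noetherian monoids, and let $M=A*B$. We write $G_T$ for the group of units of $T$, and $N_T=T\setminus G_T$. The elements of $M$ whose syllables are all units form the group $U=G_A*G_B$.

**Definition 1.5.** Let $\Delta$ be the alphabet $U\sqcup N_A\sqcup N_B$. Cutting the reduced form of $g\in M$ at its non-unit syllables writes $g$ as
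$$c_0\,n_1\,c_1\cdots n_k\,c_k,\qquad c_j\in U,\quad n_j\in N_A\sqcup N_B .$$
We regard this as a word of length $2k+1$ in $\Delta^*$, and call it the *spelling* of $g$. Some of the letters $c_j$ may be the identity of $U$.

The evaluation homomorphism $\Delta^*\to M$ sends the spelling of $g$ to $g$. All these notions extend coordinatewise to ultrapowers. In particular, an element of $M^\omega$ has a spelling in $(\Delta^*)^\omega$. Its letters lie in $\Delta^\omega$, and its positions are indexed by an interval of $\mathbb N^\omega$.

## §2. Double Cosets in Limit Groups over Free Products

In this section $G_A$ and $G_B$ are arbitrary groups, and $U=G_A*G_B$. An element of a free product of groups is *elliptic* if it is conjugate into a factor. An element of $U^\omega$ is elliptic if almost all its coordinates are.

**Definition 2.1** ([Ja-Se]). Let $F$ be a f.g. group. A sequence of homomorphisms from $F$ to free products of two groups is *convergent* if, for each $w\in F$:

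- the images of $w$ are eventually trivial or eventually non-trivial, and
- the images of $w$ are eventually elliptic or eventually non-elliptic.

The quotient of $F$ by the subgroup of eventually trivial elements is a *limit group over free products*. Its *elliptic elements* are the images of the eventually elliptic ones.

**Theorem 2.2** (Jaligot–Sela).

1. *Let $\Gamma_1,\Gamma_2,\dots$ be limit groups over free products that are quotients of one f.g. group. Let $\tau_k:\Gamma_k\to\Gamma_{k+1}$ be epimorphisms that commute with the quotient maps. Suppose that each $\tau_k$ sends non-trivial elliptic elements to non-trivial elliptic elements. Then all but finitely many of the $\tau_k$ are injective.*
2. *The maximal elliptic subgroups of a limit group over free products are finitely generated.*

Part (1) is theorem 13 in [Ja-Se]. Part (2) belongs to the structure theory that comes with the resolutions of theorem 18 there. Both parts are recalled at the beginning of section 1 of [Se].

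A f.g. subgroup $\Lambda\le U^\omega$, with its elliptic elements, is a limit group over free products. To see this, lift its generators to sequences in $U$ and pass to a suitable subsequence. If $\Lambda\cap G_T^\omega$ is non-trivial, then it is a maximal elliptic subgroup of $\Lambda$. Indeed, the product of a non-trivial element of $G_T$ with an elliptic element outside $G_T$ is not elliptic. So by part (2),
$$\Lambda\cap G_T^\omega \text{ is finitely generated.}\tag{2.1}$$

We will apply part (1) to amalgams of such groups $\Lambda$ with abstract groups. To recognize these amalgams as limit groups, we approximate $\Lambda$ in a way that keeps its intersections with $G_A^\omega$ and $G_B^\omega$ fixed. The device of renaming all but boundedly many syllables is familiar from work on equations in free products (cf. [Di-Lo], [Ca-Ka]).

Let $D_T=G_T^\omega*\widehat G_T$, where $\widehat G_T$ is a new copy of $G_T$.

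**Lemma 2.3.** *For every finite set $Q\subset U^\omega$ there is a map $\varphi:Q\to D_A*D_B$ such that:*

1. *$\varphi(q)\varphi(q')=\varphi(qq')$ whenever $q,q',qq'\in Q$.*
2. *$\varphi(q)=q$ for $q\in Q\cap G_T^\omega$.*
3. *$\varphi(q)\in D_T$ if and only if $q\in G_T^\omega$, and $\varphi(q)$ is elliptic if and only if $q$ is.*

*Proof.* Suppose that $q,q',qq'\in Q$. For almost every $i$ the reduced forms of the coordinates are
$$q_i=p\,a_i\,r,\qquad q_i'=r^{-1}a_i'\,s,\qquad (qq')_i=p\,a_i''\,s .$$
Here either the three syllables $a_i,a_i',a_i''$ are all absent, or they lie in one factor and $a_ia_i'=a_i''$. The same alternative, with the same factor $G_T$, occurs for almost every $i$. In the second case we obtain elements $a,a',a''\in G_T^\omega$ with $aa'=a''$.

Let $S_T\subset G_T^\omega$ be the finite set that consists of all these elements, the non-trivial elements of $Q\cap G_T^\omega$, and their inverses. Choose an index $i$ with the following properties:

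- all the decompositions above are valid at $i$.
- the map $d\mapsto d_i$ from $S_T$ to $G_T\setminus\{1\}$ is injective and commutes with inversion.
- for $q\in Q$, the coordinate $q_i$ is trivial, lies in a given factor, or is elliptic exactly when $q$ has the corresponding property.

Define $\theta:G_T\setminus\{1\}\to D_T\setminus\{1\}$ as follows. Put $\theta(d_i)=d$ for $d\in S_T$, and send every other element to its copy in $\widehat G_T$. The map $\theta$ is injective and commutes with inversion. Let $\varphi(q)$ be obtained by applying $\theta$ to each syllable of $q_i$. The result is a reduced word in $D_A*D_B$.

Property (1) holds since $r$ still cancels with $r^{-1}$, and $aa'=a''$. Property (2) holds by the choice of $S_T$. For (3), note that a non-trivial element is elliptic exactly when its reduced form is $p\,a\,p^{-1}$ for a single syllable $a$. The map $\theta$ preserves and reflects this shape. ∎

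**Lemma 2.4.** *Let $\Lambda\le U^\omega$ be finitely generated, and put $E_T=\Lambda\cap G_T^\omega$. Let $H_T'$ be a f.g. group containing $E_T$. Then*
$$\Gamma=H_A'*_{E_A}\Lambda*_{E_B}H_B'$$
*is a limit group over free products, with respect to any epimorphism from a f.g. free group $F$. Its elliptic elements are the conjugates of the elements of $H_A'$, of the elements of $H'_B$, and of the elliptic elements of $\Lambda$.*

*Proof.* Put $W_T=D_T*_{E_T}H_T'$ and $W=W_A*W_B$. Let $Q_1\subset Q_2\subset\cdots$ be finite sets that exhaust $\Lambda$, and let $\varphi_n$ be the maps given by lemma 2.3.

Write the image of each generator of $F$ as a product of elements of $\Lambda$, $H_A'$ and $H_B'$. For large $n$, define $\psi_n:F\to W$ by replacing each factor $l\in\Lambda$ with $\varphi_n(l)$, and keeping the other factors.

The group $\Gamma$ is presented by the multiplication tables of its three vertex groups, together with the identifications along $E_A$ and $E_B$. By (1) and (2) of lemma 2.3, each of these relations is respected for large $n$. So, given $w\in F$ and *any* expression of its image $g\in\Gamma$ as such a product, $\psi_n(w)$ can be computed from that expression for all large $n$. In particular, if $g=1$ then $\psi_n(w)=1$ for large $n$.

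Let $g\neq1$. If $g$ is conjugate into $H_T'$, then $\psi_n(w)$ is eventually non-trivial and elliptic. If $g$ is conjugate to $l\in\Lambda$, then $\psi_n(w)$ is eventually conjugate to $\varphi_n(l)\neq1$. By (3) of lemma 2.3, this element is elliptic in $W$ exactly when $l$ is elliptic.

In the remaining case $g$ is conjugate to a cyclically reduced product
$$l_1a_1\cdots l_ra_r,\qquad r\ge1,\quad l_j\in\Lambda,\quad a_j\in H'_{T_j}\setminus E_{T_j},$$
in which $l_j\notin E_{T_j}$ whenever $T_{j-1}=T_j$. The indices are taken modulo $r$. For such $j$ we have $l_j\notin G^\omega_{T_j}$, and so $\varphi_n(l_j)\notin D_{T_j}$.

Lemma 1.4, applied in $D_A*D_B$, now gives $\varphi_n(l_j)=\alpha_jl_j^\circ\beta_j$ for every $j$, with $l_j^\circ$ trim for $(T_{j-1},T_j)$. The element $\beta_ja_j\alpha_{j+1}$ lies in $W_{T_j}\setminus D_{T_j}$, so it is non-trivial. Therefore
$$\prod_{j=1}^r l_j^\circ\,(\beta_ja_j\alpha_{j+1})$$
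is cyclically reduced in $W$, and has at least two syllables. It is conjugate to $\psi_n(w)$, which is thus not elliptic. ∎

**Theorem 2.5.** *Let $L\le U^\omega$ be generated by a finite set $X$ and by countable subgroups $C_A\le G_A^\omega$ and $C_B\le G_B^\omega$. There is a group $K$, with $L\le K\le U^\omega$, that has the following properties, where $H_T=K\cap G_T^\omega$.*

1. *Let $c,c'\in L$, and suppose that $c=\alpha c'\beta$ with $\alpha\in G_T^\omega$ and $\beta\in G_{T'}^\omega$. If $T\ne T'$ or $c'\notin G_T^\omega$, then $\alpha\in H_T$ and $\beta\in H_{T'}$.*
2. *There is a f.g. subgroup $\Lambda\le K$ for which the groups $E_T=\Lambda\cap G_T^\omega$ are finitely generated, $H_T=\langle C_T,E_T\rangle$, and*
$$K=H_A*_{E_A}\Lambda*_{E_B}H_B .$$

*Proof.* By lemma 1.4, the elements $\alpha,\beta$ in (1) are determined by $c,c',T,T'$. So there are countably many of them. Let $K$ be generated by $L$ and all these elements. Then (1) holds, $K$ is countable, and $K$ is generated by $X$, $H_A$ and $H_B$.

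Enumerate $H_A\cup H_B$. Let $\Lambda_k$ be generated by $X$ and the first $k$ elements of the list, and put $E_{T,k}=\Lambda_k\cap G_T^\omega$. Then $\bigcup_k\Lambda_k=K$ and $\bigcup_kE_{T,k}=H_T$. Embed the countable group $H_T$ in an infinite f.g. group $H_T'$ [HNN], and set
$$\Gamma_k=H_A'*_{E_{A,k}}\Lambda_k*_{E_{B,k}}H_B' .$$

Each $\Gamma_k$ is generated by $X$, $H_A'$ and $H_B'$. So the groups $\Gamma_k$ are quotients of one f.g. free group, and the natural maps $\tau_k:\Gamma_k\to\Gamma_{k+1}$ are epimorphisms. By lemma 2.4 they are limit groups over free products. The map $\tau_k$ is injective on each of the three vertex groups. By the description of the elliptic elements in lemma 2.4, it sends non-trivial elliptic elements to non-trivial elliptic elements. By theorem 2.2 there is an index $k_0$ such that $\tau_k$ is injective for all $k\ge k_0$.

The group $\Gamma_k$ contains $H_A*_{E_{A,k}}\Lambda_k*_{E_{B,k}}H_B$, and the direct limit of these subgroups is $K$. Hence, with $\Lambda=\Lambda_{k_0}$ and $E_T=E_{T,k_0}$,
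$$K=H_A*_{E_A}\Lambda*_{E_B}H_B .$$
The groups $E_T$ are finitely generated by (2.1).

It remains to show that $H_T$ equals $H_T^\flat=\langle C_T,E_T\rangle$. Let $K^\flat=\langle\Lambda,H_A^\flat,H_B^\flat\rangle$. This group contains $L$, and
$$K^\flat=H_A^\flat*_{E_A}\Lambda*_{E_B}H_B^\flat,\qquad K=H_A*_{H_A^\flat}K^\flat*_{H_B^\flat}H_B .$$
In particular $K^\flat\cap H_T=H_T^\flat$.

Let $c=\alpha c'\beta$ be as in (1). If one of $\alpha,\beta$ lies in $K^\flat$, then so does the other. If neither does, then $c^{-1}\alpha c'\beta$ is a reduced word in the last amalgam, because $T\neq T'$ or $c'\notin H_T^\flat$. This is impossible, since the word represents the identity. So all the elements $\alpha,\beta$ lie in $K^\flat$. Thus $K=K^\flat$, and $H_T=H_T^\flat$. ∎

## §3. Word Equations with Infinitely Many Letters

We return to the monoid $M=A*B$ of section 1. Let $Y$ be a finite set of symbols, each with a value in $M^\omega$.

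**Definition 3.1.** A *string* is a formal product
$$\gamma_0\,m_1\,\gamma_1\cdots m_k\,\gamma_k,\qquad k\ge1,$$
in which $m_j\in N_{T_j}^\omega$ and $\gamma_0,\gamma_k\in U^\omega$. For $0<j<k$, the item $\gamma_j$ is one of the following:

- a symbol of $Y$ whose value is trim for $(T_j,T_{j+1})$, or
- an element of $U^\omega$, which is required to lie outside $G_{T_j}^\omega$ if $T_j=T_{j+1}$.

The items that are not symbols of $Y$ are called *explicit*.

The spelling of the value of a string is easy to write down. For an explicit $\gamma_j$ with $0<j<k$, write $\gamma_j=\alpha_j\gamma_j^\circ\beta_j$ as in lemma 1.4. Write $\gamma_0=\gamma_0^\circ\beta_0$ by removing the last syllable if it lies in $T_1$. Write $\gamma_k=\alpha_k\gamma_k^\circ$ by removing the first syllable if it lies in $T_k$. For $\gamma_j\in Y$, put $\alpha_j=\beta_j=1$, and let $\gamma_j^\circ$ be the spelling of its value. Then the spelling of the value of the string is
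$$\gamma_0^\circ\,n_1\,\gamma_1^\circ\cdots n_k\,\gamma_k^\circ,\qquad n_j=\beta_{j-1}\,m_j\,\alpha_j .\tag{3.1}$$
Indeed, $n_j$ is a non-unit of $T_j^\omega$ by lemma 1.3, and no further merging takes place.

So each explicit item accounts for exactly one position of the spelling. We call these the *explicit positions* of the string. Every other position lies inside an occurrence of a symbol of $Y$. The first and the last positions are explicit, and so are the positions adjacent to an explicit unit.

To compare explicit positions we encode words by polynomials. This encoding was used for word equations by Saarela [Sa].

**Proposition 3.2.** *Let $(s_j,s_j')$, $j\in J$, be any family of pairs of strings, where $s_j$ and $s_j'$ have the same value for each $j$. There is a finite set of letters $\Phi\subset\Delta^\omega$ with the following property. For every $j$, a position of the common spelling whose letter is not in $\Phi$ is explicit in $s_j$ if and only if it is explicit in $s_j'$.*

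*Proof.* The ring $R=\mathbb Z[t]^\omega$ is an integral domain. For a word $w\in\Delta^*$ and a letter $\ell\in\Delta$, let $P_\ell(w)$ be the sum of $t^p$ over the positions $p\ge0$ at which $w$ has the letter $\ell$. Taken coordinatewise, this defines $P_\ell(w)\in R$ for $w\in(\Delta^*)^\omega$ and $\ell\in\Delta^\omega$, and
$$P_\ell(ww')=P_\ell(w)+t^{|w|}P_\ell(w').$$
For $y\in Y$, let $P_\ell(y)$ denote $P_\ell$ of the spelling of its value.

Apply $P_\ell$ to (3.1) for $s_j$ and for $s_j'$, and subtract. We obtain
$$\sum_{y\in Y}S_{j,y}\,P_\ell(y)+D_{j,\ell}=0 .\tag{3.2}$$
Here $S_{j,y}$ is the sum of $t^p$ over the starting positions of the occurrences of $y$ in $s_j$, minus the corresponding sum for $s_j'$. It does not depend on $\ell$. The term $D_{j,\ell}$ is the sum of $t^p$ over the explicit positions of $s_j$ that carry the letter $\ell$, minus the corresponding sum for $s_j'$.

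The vectors $S_j=(S_{j,y})_{y\in Y}$ lie in a finite-dimensional space over the field of fractions of $R$. Choose a finite set $J_0\subset J$ such that the vectors $S_j$, $j\in J_0$, span all of them. Let $\Phi$ be the set of letters at the explicit positions of $s_j$ and $s_j'$ for $j\in J_0$.

Let $\ell\notin\Phi$. For $j\in J_0$ we have $D_{j,\ell}=0$, so the first sum in (3.2) vanishes. By linearity that sum vanishes for every $j\in J$. Hence $D_{j,\ell}=0$ for every $j\in J$. The monomials $t^p$, $p\in\mathbb N^\omega$, are linearly independent over $\mathbb Z$. So $s_j$ and $s_j'$ have the same explicit positions carrying the letter $\ell$. ∎

## §4. Noetherianity

**Theorem 4.1.** *Let $A$ and $B$ be monoids. The free product $A*B$ is equationally Noetherian if and only if $A$ and $B$ are.*

*Proof.* The factors are submonoids of $M=A*B$, which gives one implication.

Suppose that $A$ and $B$ are equationally Noetherian, and that some system over $M$, in a finite set of unknowns, is not equivalent to a finite subsystem. We can then choose inductively equations $e_1,e_2,\dots$ of the system, and assignments $h_i$ of the unknowns in $M$, such that
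$$h_i \text{ solves } e_1,\dots,e_i \text{ but not } e_{i+1}.$$
The assignment $h=(h_i)$ solves every $e_j$ in $M^\omega$. We will show that for almost every $i$, the assignment $h_i$ solves *all* the equations $e_j$. This is a contradiction.

We write each coefficient as a product of elements of $A$ and $B$. So we may assume that all the coefficients of the equations $e_j$ lie in $A\cup B$. There are countably many of them. Let $C_T\le G_T$ be generated by the coefficients that are units of $T$.

*Step 1. From equations to strings.* Let $x$ be an unknown. For almost every $i$, the number of non-unit syllables of $h_i(x)$ falls in the same one of three cases: zero, one, or at least two. Accordingly, the spelling of $h(x)$ writes it as
$$u,\qquad u\,m\,u',\qquad\text{or}\qquad u\,m\,y\,m'\,u'.\tag{4.1}$$
Here $u,u'\in U^\omega$, the elements $m\in N_T^\omega$ and $m'\in N_{T'}^\omega$ are the first and the last non-unit syllables, and $y\in M^\omega$ is trim for $(T,T')$. Let $Y$ contain one symbol for each unknown of the third kind, with value $y$. Let $L_0\le U^\omega$ be generated by $C_A$, $C_B$ and the finitely many elements $u,u'$.

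Substitute (4.1) into a side of $e_j$. Multiply together adjacent explicit units, inserting the unit $1$ where necessary. Then, as long as possible, replace three consecutive explicit items $m\,\gamma\,m'$, with $m,m'\in N_T^\omega$ and $\gamma\in G_T^\omega$, by their product in $N_T^\omega$.

Throughout this process each symbol of $Y$ stays between non-units from the same two factors as in (4.1). So the result is either a single element of $L_0$, or a string whose explicit units lie in $L_0$. By (3.1) the value of a string does not lie in $U^\omega$. Hence each $e_j$ becomes either an equality in $L_0$, or a pair of strings $(s_j,s_j')$ with the same value.

Let $\Phi$ be the finite set that proposition 3.2 associates with these pairs. Let $L$ be generated by $L_0$ and $\Phi\cap U^\omega$. Let $K$, $\Lambda$, $E_T$ and $H_T$ be given for $L$ by theorem 2.5.

*Step 2. Evaluation at an index.* Let $P_T\le T^\omega$ be the submonoid generated by:

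- the group $H_T$,
- the coefficients of the equations $e_j$ that lie in $T$, and
- the elements of $N_T^\omega$ that occur in (4.1) or in $\Phi$.

We have $H_T=\langle C_T,E_T\rangle$, and $E_T$ is finitely generated. So $P_T$ is generated by a finite set together with coefficients. Since $L_0\cap G_T^\omega\le H_T$, the non-unit items of all the strings lie in $P_A\cup P_B$.

For almost every $i$, lemma 1.2 gives homomorphisms $P_A\to A$ and $P_B\to B$ that fix the coefficients. The group $U$ is equationally Noetherian by theorem 1.1(2), so the same lemma gives a homomorphism $\Lambda\to U$. For almost every $i$, the maps $P_T\to T$ and $\Lambda\to U$ agree on a finite generating set of $E_T$. By the amalgam decomposition of $K$, they define a homomorphism $K\to U$ that agrees with $P_T\to T$ on $H_T$. We denote all these maps by $\pi_i$, and put $\pi_i(y)=y_i$ for $y\in Y$.

A word over $Y\sqcup\Phi$ determines an element of $(\Delta^*)^\omega$, by replacing each symbol of $Y$ with the spelling of its value. In the same way, using $i$-th coordinates, it determines an element of $\Delta^*$. The following conditions hold for almost every $i$.

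- (a) For each unknown $x$, the element $h_i(x)$ is the product of the $i$-th coordinates of the items in (4.1).
- (b) $\pi_i(z)=z_i$ for each of the finitely many elements $z$ that occur as explicit items in (4.1) or belong to $\Phi$.
- (c) Any two words over $Y\sqcup\Phi$ that determine the same element of $(\Delta^*)^\omega$ determine the same element of $\Delta^*$ at the index $i$.

Condition (c) is lemma 1.2 for the free monoid $\Delta^*$, which applies by theorem 1.1(1). From now on we fix such an index $i$.

For a formal product of elements of $K$, $P_A$, $P_B$ and symbols of $Y$, let its $\pi_i$-value be the product in $M$ of the images of its items. The $\pi_i$-value does not change when we multiply or factor adjacent items inside $K$, or inside one of the monoids $P_T$. Elements of $H_T$ may be regarded as belonging to either.

Only such operations were used in step 1. By (a) and (b), the value of each side of $e_j$ under $h_i$ is therefore the $\pi_i$-value of the corresponding element of $L_0$, or of the corresponding string. If $e_j$ became an equality in $L_0$, then $h_i$ solves it. It remains to prove that $\pi_i(s_j)=\pi_i(s_j')$ for every pair of strings.

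Fix a pair $(s,s')=(s_j,s'_j)$, and let $\ell_p$ be the letter at position $p$ of the common spelling. Call $p$ a *unit position* if $\ell_p\in U^\omega$.

*Step 3. Normalizing the units.* Call a unit position $p$ *exceptional* in either of two cases:

- it is the first or the last position, or
- it is explicit in one of the two strings, and $\ell_p\notin\Phi$.

By proposition 3.2, an exceptional position is explicit in both strings.

For each unit position $p$ that is explicit in at least one of the strings, we choose an element $\bar c_p\in L$. If $p$ is exceptional, $\bar c_p$ is the item of $s$ at $p$. Otherwise $\bar c_p=\ell_p$, which lies in $\Phi$.

Let $c\in L$ be the item at $p$ in either string. Suppose first that $p$ is neither the first nor the last position. Let $T$ and $T'$ be the factors from which the letters $\ell_{p-1}$ and $\ell_{p+1}$ come. By (3.1), both $c$ and $\bar c_p$ lie in $G_T^\omega\,\ell_p\,G_{T'}^\omega$, and $\ell_p$ is trim for $(T,T')$. In particular $\bar c_p\notin G_T^\omega$ if $T=T'$. So by theorem 2.5(1),
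$$c=\alpha\,\bar c_p\,\beta,\qquad \alpha\in H_T,\quad\beta\in H_{T'}.$$
If $p$ is the first position, then $c=\bar c_p\beta$ with $\beta\in G_{T'}^\omega$. Here $\beta=\bar c_p^{-1}c$ lies in $K$, and hence in $H_{T'}$. The last position is treated in the same way.

In both strings, replace every explicit unit $c$ by the corresponding $\bar c_p$, and multiply $\alpha$ and $\beta$ into the adjacent non-unit items. These operations take place inside $K$, $P_A$ and $P_B$. So the new strings have the same values, the same $\pi_i$-values and the same explicit positions as the old ones. We continue to call them $s$ and $s'$.

*Step 4. Cutting the strings.* Let $q$ be a non-unit position that is explicit in one of the strings, and let $m$ be the item there. By (3.1),
$$\ell_q=\beta\,m\,\alpha,$$
where $\beta$ is the unit trimmed from the right end of the preceding item, and $\alpha$ is the unit trimmed from the left end of the following item.

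If $q-1$ is not exceptional, then the preceding item is either a symbol of $Y$ or the trim element $\ell_{q-1}$, and so $\beta=1$. If $q-1$ is exceptional, then $\beta$ is determined by $\bar c_{q-1}$, which is common to the two strings. The same holds for $\alpha$. Therefore $m=\beta^{-1}\ell_q\alpha^{-1}$ depends only on $q$, and not on the string. Moreover, $m=\ell_q$ unless $q$ is adjacent to an exceptional unit position.

Call $q$ *exceptional* if it is adjacent to an exceptional unit position, or if $\ell_q\notin\Phi$. In both cases $q$ is explicit in both strings. In the first case this is because it is adjacent to a unit position that is explicit in both. In the second case it follows from proposition 3.2.

We have now established two facts.

- There are finitely many exceptional positions, including the first and the last, and the two strings have the same item at each of them.
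- At every other explicit position $p$ of either string, the item is the letter $\ell_p$, and it lies in $\Phi$.

Between two consecutive exceptional positions, each of the two strings is therefore a word over $Y\sqcup\Phi$. These two words determine the same element of $(\Delta^*)^\omega$, namely the corresponding factor of the common spelling. By (c) they determine the same element of $\Delta^*$ at the index $i$. Applying the evaluation map $\Delta^*\to M$, and using (b), we see that they have the same $\pi_i$-value.

So $s$ and $s'$ are cut into corresponding pieces with equal $\pi_i$-values, and $\pi_i(s)=\pi_i(s')$. The index $i$ was fixed independently of $j$. Hence $h_i$ solves every $e_j$, including $e_{i+1}$, which is the desired contradiction. ∎

## §5. Semigroups and Double Cosets

Theorem 4.1 extends by induction to any finite number of factors. To pass from monoids to semigroups we adjoin identity elements.

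**Theorem 5.1.** *The free product of two equationally Noetherian semigroups is equationally Noetherian.*

*Proof.* Let $S$ be an equationally Noetherian semigroup, and let $S^1$ be obtained by adjoining a new identity. Given a system over $S^1$, fix the set of unknowns that take the value $1$. Each equation then becomes an equation over $S$ in the other unknowns, or is always true, or is always false. So a finite subsystem suffices for this set of unknowns. There are finitely many such sets, and hence $S^1$ is equationally Noetherian.

The semigroup free product of $S_1$ and $S_2$ is a subsemigroup of the monoid free product $S_1^1*S_2^1$. Now apply theorem 4.1. ∎

The monoids $S_1^1$ and $S_2^1$ have no non-trivial units. So the proof of theorem 5.1 needs neither section 2 nor theorem 1.1(2).

**Theorem 5.2.** *Let $G$ and $H$ be equationally Noetherian groups. Every system of conditions $u_j(x)\in G\,v_j(x)\,H$, on a finite tuple $x$ from $G*H$, is equivalent to a finite subsystem.*

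*Proof.* Let $G^0$ and $H^0$ be obtained by adjoining zeros $0_G$ and $0_H$. Fixing the set of unknowns that take the value zero shows, as in the previous proof, that these monoids are equationally Noetherian. By theorem 4.1, so is $G^0*H^0$.

For $u\in G*H$, the reduced form of $0_G\,u\,0_H$ is $0_G\,u^\circ\,0_H$, where $u^\circ$ is the trim element of lemma 1.4. Hence $u\in GvH$ if and only if $0_G\,u\,0_H=0_G\,v\,0_H$.

Introduce new unknowns for the inverses of the entries of $x$, and two further unknowns $z,z'$. The system $z\,u_j\,z'=z\,v_j\,z'$ is equivalent over $G^0*H^0$ to a finite subsystem. Setting $z=0_G$ and $z'=0_H$ gives the theorem. ∎

Finitely generated equationally Noetherian semigroups are Hopfian [HKP], and this gives our last statement.

**Corollary 5.3.** *A free product of finitely many f.g. equationally Noetherian monoids, or semigroups, is Hopfian.*
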